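\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assB}{Assumption B}
\newtheorem*{assR}{Assumption R}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ent}{\mathrm H}
\newcommand{\cT}{\mathcal T}
\newcommand{\sS}{\mathsf S}

\begin{document}
\title[Conditional McKean--Vlasov equations in high dimension]{Conditional McKean--Vlasov equations without the curse of dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
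We construct a branching particle system for McKean--Vlasov equations whose drift contains conditional expectations. It uses no kernel and no regression: a particle that needs a conditional expectation gives birth to a bridge pinned at its own position. With $n$ particles and coefficient evaluations, the total variation error decays faster than every power of $n$, with constants independent of the dimension. The interaction need only be bounded and measurable, and the noise may be degenerate. Accuracy $\varepsilon$ thus costs $\varepsilon^{-o(1)}$. We also prove that every dimension-free method needs $\exp(c\sqrt{\log(1/\varepsilon)})$ evaluations, and exponentially many in the squared size of the interaction.
\end{abstract}
\maketitle

\section{Introduction}
This paper asks how many particles are needed to simulate the conditional McKean--Vlasov equation
\begin{equation}\label{eq:main}
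\begin{split}
dX_t&=a(t,X_t)\,dt+\sigma\big(f_t(X_t)\,dt+dW_t\big),\qquad \mathrm{Law}(X_0)=\mu_0,\\
f_t(x)&=\sum_{j=1}^m\E\big[b_j(t,x,X_t)\,\big|\,P_j(X_t)=P_j(x)\big].
\end{split}
\end{equation}
Here $X_t\in\R^d$, $W$ is a Brownian motion in $\R^{d'}$, $\sigma$ is a $d\times d'$ matrix, and the $P_j$ are Borel maps into Euclidean spaces. Typically $P_j$ selects a block of coordinates. A constant $P_j$ gives an ordinary mean-field term, and a $b_j$ that ignores its last argument gives an ordinary drift.

The usual particle method estimates $f_t$ by kernel regression on the current positions of $n$ particles. Arnese \cite{Arn} analyzed it for regular coefficients and initial data and nondegenerate noise. His total variation bound is of order $(\log n)^{-r/(d_0r+4)}$ for every $r<1$, where $d_0$ is the dimension of a block. Behind the logarithm lies a second obstacle: even with independent data, the optimal rate for nonparametric regression deteriorates with $d_0$ \cite{Sto}.

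We show that a different particle system avoids both obstacles. Its particles are paths of the \emph{reference process}, which has no interaction:
\begin{equation}\label{eq:ref}
dY_t=a(t,Y_t)\,dt+\sigma\,dW_t,\qquad \mathrm{Law}(Y_0)=\mu_0.
\end{equation}
A path is accepted or rejected according to a random likelihood weight. When this weight needs $f_t(x)$, a child is born. The child is a reference path on $[0,t]$ conditioned on $P_j(Y_t)=P_j(x)$. It undergoes rejection in its turn, and may have children of its own.

\subsection{Main results}
A \emph{step} is one of three operations:
\begin{enumerate}
\item creating a particle, that is, drawing a reference path, possibly conditioned on one value $P_j(Y_t)$;
\item reading from a particle a position $Y_r$ and a Bismut weight $G_{r,t}$, which for $a=0$ is just $(W_t-W_r)/(t-r)$;
\item evaluating one of the $b_j$.
\end{enumerate}
Only the last involves the interaction. We write $\|\alpha-\beta\|_\TV$ for the total mass of $|\alpha-\beta|$. For a finite set $\cT$ of times, $\mu_\cT$ is the law of $(X_t)_{t\in\cT}$.

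\begin{theorem}\label{th:main}
Let $T\ge1$ and assume that
\begin{enumerate}
\item the $b_j$ satisfy Assumption B with constant $L$;
\item the reference process satisfies Assumption R with constant $\Gamma$.
\end{enumerate}
Then \eqref{eq:main} has a weak solution on $[0,T]$, unique in law. Let $\varepsilon\in(0,1)$, let $\cT\subset[0,T]$ be finite, and put
\[
\Theta=\Gamma^2L^2T,\qquad \Lambda=\Theta+\log(1/\varepsilon).
\]
The particle system of Sections \ref{sec:frozen} and \ref{sec:picard} takes at most
\begin{equation}\label{eq:cost}
n=(1+|\cT|)\exp\left(C\Lambda\sqrt{\frac{\Theta}{\log(2\Lambda/\Theta)}}\right)
\end{equation}
steps on every run, and the law $\pi_\cT$ of its output satisfies $\|\pi_\cT-\mu_\cT\|_\TV\le\varepsilon$. The constant $C$ is universal.
\end{theorem}

Assumption B asks only that $\sum_j\|b_j\|_\infty\le L$. Assumption R holds with $\Gamma=1$ whenever $a=0$, in particular in the setting of \cite{Arn}. For fixed $\Theta$ and $\cT$, \eqref{eq:cost} says that $n=\varepsilon^{-o(1)}$. Equivalently, $k$ independent runs with a large budget $n$ each satisfy
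\[
\|\pi_\cT^{\otimes k}-\mu_\cT^{\otimes k}\|_\TV\le k\,n^{-c\sqrt{\log\log n}},
\]
where $c>0$ depends only on $\Theta$. By averaging, bounded observables can be computed to accuracy $\varepsilon$ in $\varepsilon^{-2-o(1)}$ steps, in any dimension.

The cost cannot be made polylogarithmic in $1/\varepsilon$, nor subexponential in $L^2$.

\begin{theorem}\label{th:lower}
There are universal $c,C>0$ with the following property. Let $a=0$, $\sigma=I$, $T=2$ and $m=2$. Let $L\ge C$ and $\varepsilon\le1/10$, and put
\[
\Delta=L^2+L\sqrt{\log(1/\varepsilon)}.
\]
There are a dimension $d\le C\Delta$, a possibly degenerate Gaussian law $\mu_0$, a constant map $P_1$ and a coordinate projection $P_2$ such that the following holds. Suppose that a randomized algorithm evaluates $b_1,b_2$ at most $n$ times, and that its output law is within $\varepsilon$ of $\mu_T$ whenever $\|b_1\|_\infty,\|b_2\|_\infty\le L/2$. Then $n\ge e^{c\Delta}$, even if all other operations are free.
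\end{theorem}

\begin{remark}
The two bounds do not match. For fixed large $L$ they place $\log n$ between the orders $\sqrt{\log(1/\varepsilon)}$ and $\log(1/\varepsilon)/\sqrt{\log\log(1/\varepsilon)}$. Also, Theorem \ref{th:main} concerns finite-dimensional distributions, whereas the bound of \cite{Arn} is on path space. It says nothing about the kernel particle system itself.
\end{remark}

\subsection{Applications}
The projected Langevin dynamics of Conforti, Lacker and Pal \cite{CLP} is
\begin{equation}\label{eq:PLD}
dX^i_t=\big(\E[\nabla_ic(X_t)\mid X^i_t]-\nabla_ic(X_t)-\eta\nabla U_i(X^i_t)\big)dt+\sqrt{2\eta}\,dW^i_t,\qquad i=1,2.
\end{equation}
Theorem \ref{th:main} applies when $\nabla c$ is bounded and the $U_i$ are $C^2$ with bounded Hessians. We put the terms $-\eta\nabla U_i$ in $a$, so they may be unbounded. The adaptive biasing force process \cite{JLR} and the local equation on regular trees \cite{LZ} are covered in the same way when their interaction forces are bounded.

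The theorem also covers the kinetic Lagrangian model \cite{BJT}
\[
dX_t=V_t\,dt,\qquad dV_t=\E[b(X_t,V_t)\mid X_t]\,dt+\sigma_0\,dW_t
\]
with bounded $b$ and $\sigma_0>0$. Remark \ref{rem:MLFE} extends the estimate to the Markov local-field equation \cite{HR}. Both models were left outside the scope of \cite{Arn}.

Several of these equations are used to sample an equilibrium. The explicit dependence on $T$ gives a bound for that problem too.

\begin{corollary}\label{cor:long}
Suppose that the assumptions hold on every horizon with the same $L,\Gamma$, and that $\|\mu_t-\mu_\infty\|_\TV\le C_*e^{-c_*t}$ with $c_*>0$. For every $t\in[0,\infty]$ and $\varepsilon\le1/2$, the law $\mu_t$ can be sampled to accuracy $\varepsilon$ in $\exp(C\log^{3/2}(1/\varepsilon))$ steps. Here $C$ depends only on $L,\Gamma,C_*,c_*$.
\end{corollary}

On the torus, exponential convergence of \eqref{eq:PLD} to the entropic optimal coupling holds for every $\eta>0$ when $c,U_i\in C^{1,\alpha}$ \cite[Theorem 1.1]{FSZ}. Periodic equations fit \eqref{eq:main} by taking $P_j(x)=x^j$ modulo the period.

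\subsection{Related literature}
Kernel particle methods for conditional equations are studied in \cite{JLR,BJT,Arn}. They are also used for local stochastic volatility \cite{FJWZ}, where the conditional expectation enters the diffusion coefficient. We do not treat that case. For ordinary McKean--Vlasov equations with Lipschitz kernels, multilevel Picard methods overcome the curse of dimensionality at a cost polynomial in $1/\varepsilon$ \cite{HKN}. There, an independent copy of the solution gives an unbiased estimate of the drift. In \eqref{eq:main} the copy must be conditioned on an event that usually has probability zero.

Several ingredients of our construction are known. Rejection sampling of diffusions goes back to Beskos and Roberts \cite{BR}. Our weights randomize the parametrix series, as in \cite{BKH,HTT}. Blanchet, Jin and Liu \cite{BJL} use such a series to sample linear diffusions and their bridges exactly. Unbiased estimators of likelihood ratios also drive the high-accuracy samplers of \cite{CCDR,CCRZ}. Rejection at intermediate times and random weights are familiar in sequential Monte Carlo \cite{LCW,FPR}. Our stability estimate is a Hellinger version of the entropy arguments in \cite{CLP,Arn}. The contribution here is a conditional sampler that can be nested through the nonlinearity at subpolynomial, dimension-free cost, together with the lower bounds.

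\subsection{Depth versus branching}
Fix $\Theta$ and aim for accuracy $e^{-p}$. Picard iteration converges at a factorial rate, so $D\approx p/\log p$ generations suffice. A likelihood weight needs about $p$ values of the drift. Outside an event of probability $e^{-p}$ it ranges over $e^{\pm O(\sqrt p)}$, which governs the number of proposals needed for rejection. Paying either factor once per generation is too expensive, since already $p^D\approx e^p$.

We therefore cut time into $J\approx p/\log p$ blocks and reject after each block, in chronological order. A block needs only about $\log p$ values of the drift, and its weight lies in $[e^{-A},e^A]$ with $A\approx\sqrt{\log p}$. The work in a block is repeated $e^{O(A)}$ times for each block between it and the pinning time. Pinning times decrease along a line of descent, so these exponents telescope. The total cost is $e^{O(A(D+J))}=e^{O(p/\sqrt{\log p})}$.

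\subsection{The assumptions B and R}
Throughout, $|\cdot|$ is the Euclidean norm.

\begin{assB}
The functions $b_j:[0,T]\times\R^d\times\R^d\to\R^{d'}$ are Borel and satisfy $|b_j|\le L_j$, where $L_j>0$ and $L=\sum_jL_j\ge1$.
\end{assB}

\begin{assR}
The drift $a$ is Borel and Lipschitz in $x$ uniformly in $t$, and $a(\cdot,0)$ is bounded. For $0<t-r\le1$ there are random vectors $G_{r,t}\in\R^{d'}$, given by a Borel function of $r$, $t$, $Y_r$ and $(W_v-W_r)_{v\in[r,t]}$. There is $\Gamma\ge1$ such that, for the reference process started at any time $s$ from any point, and for $s\le r<t\le s+1$,
\begin{align}
\E[e^{v\cdot G_{r,t}}\mid\mathcal F_r]&\le\exp\Big(\frac{\Gamma^2|v|^2}{2(t-r)}\Big)&&\text{for all }v\in\R^{d'},\label{eq:R1}\\
\varphi(Y_t)&=\E\varphi(Y_t)+\int_s^t\E[\varphi(Y_t)G_{r,t}\mid\mathcal F_r]\cdot dW_r&&\text{for all bounded Borel }\varphi.\label{eq:R2}
\end{align}
\end{assR}

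Nothing is assumed about $\mu_0$. It suffices to check \eqref{eq:R2} for $\varphi\in C^1_b$, because the identity survives bounded pointwise limits. By the Clark--Ocone formula, it then amounts to
\[
\E[\varphi(Y_t)G_{r,t}\mid\mathcal F_r]=\E[\sigma^\top\mathsf J_{r,t}^\top\nabla\varphi(Y_t)\mid\mathcal F_r],
\]
where $\mathsf J_{r,t}$ is the Jacobian of the flow. In each example below this is Gaussian integration by parts.

\begin{example}
If $a=0$, take $G_{r,t}=(W_t-W_r)/(t-r)$ and $\Gamma=1$. If $\sigma=\sigma_0I$ and $a$ is $C^1$ in $x$ with $\|\nabla a\|_{\mathrm{op}}\le\kappa$, take $\Gamma=e^\kappa$ and the Bismut--Elworthy--Li weight \cite{EL}
\[
G_{r,t}=\frac1{t-r}\int_r^t\mathsf J_{r,v}^\top\,dW_v.
\]
\end{example}

\begin{example}
For $dX_t=V_t\,dt$ and $dV_t=\sigma_0\,dW_t$, take
\[
G_{r,t}=\int_r^tg(v)\,dW_v,\qquad g(v)=\frac1{t-r}\Big(4-6\,\frac{v-r}{t-r}\Big).
\]
Then $\int g=1$, $\int(t-v)g(v)\,dv=t-r$ and $\int g^2=4/(t-r)$, so $\Gamma=2$.
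\end{example}

\begin{remark}
Suppose that $a$ and the $P_j$ are linear and that $\mu_0$ is Gaussian or a point mass. Then particles are Gaussian bridges, which need only be generated where they are read, and a step takes a number of arithmetic operations polynomial in $d$. For \eqref{eq:PLD} started from the product of the target marginals, the reference coordinates are independent reversible diffusions. A pinned coordinate is then a Langevin path run backward from its endpoint. For general $a$, $P_j$ and $\mu_0$, drawing conditioned reference paths is a linear problem that we take as given.
\end{remark}

\subsection{Outline}
Section \ref{sec:frozen} builds a conditional sampler for an equation with a frozen drift. Section \ref{sec:picard} iterates it and proves Theorem \ref{th:main} and Corollary \ref{cor:long}. Section \ref{sec:lower} proves Theorem \ref{th:lower}. Appendix \ref{app} proves well-posedness.

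\section{Particle System to Frozen Equation}\label{sec:frozen}
Let $R$ be the law of $\omega=(Y_0,W)$ in \eqref{eq:ref}. Fix regular conditional distributions $R^{j,t}(z,\cdot)$ of $\omega$ given $P_j(Y_t)=z$, jointly Borel in $(t,z)$. A \emph{drift} is a Borel function $u:[0,T]\times\R^d\to\R^{d'}$ with $|u|\le L$. Set
\[
Z^u_t=\exp\Big(\int_0^tu_r(Y_r)\cdot dW_r-\frac12\int_0^t|u_r(Y_r)|^2dr\Big),\qquad Q^u=Z^u_T\,R.
\]
Under $Q^u$, the process $Y$ solves the first line of \eqref{eq:main} with $u$ in place of $f$. We denote its transition operators by $\mathcal P^u_{s,t}$. For a measure $Q$ on paths, $Q_t$ is its image under $Y_t$ and $Q[t]$ is its restriction to $\mathcal F_t$.

An \emph{estimator} of $u$ is a randomized procedure $F$ with $|F(t,x)|\le L$ and $\E F(t,x)=u_t(x)$ for every $(t,x)$. Each call uses fresh randomness. In this section $u$ and $F$ are fixed.

Let $p\ge C_1\Theta$, where $C_1$ is a large universal constant. Put
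\begin{equation}\label{eq:par}
\lambda=16\Gamma^2L^2,\quad K=\lceil128p\Theta\rceil,\quad \tau=\frac TK,\quad M=\lceil\Theta\log(p/\Theta)\rceil,\quad J=\Big\lceil\frac KM\Big\rceil.
\end{equation}
Then $\lambda\tau\le1/(8p)$, $\tau\le1$ and $M\le p$.

\subsection{The weight of a window}
Consider an interval $[s,s+\ell]$ with $\ell\le\tau$. Draw an integer $N\ge1$ with $\P(N=k)=2^{-k}$, and independent uniform variables $U_1,\dots,U_N$ on $(0,1)$. Define the \emph{marks}
\[
r_0=s+\ell,\qquad r_i=r_{i-1}-\ell U_i^2.
\]
If $r_N\le s$, set every $\zeta_i=0$. Otherwise set
\[
\zeta_i=4\ell U_i\,F(r_i,Y_{r_i})\cdot G_{r_i,r_{i-1}},\qquad i=1,\dots,N.
\]
Let $[\zeta]$ be the point of $[-\frac12,\frac12]$ nearest to $\zeta$, and define
\begin{equation}\label{eq:w}
w^\circ=1+\prod_{i=1}^N\zeta_i,\qquad w=1+\prod_{i=1}^N[\zeta_i].
\end{equation}
The first weight is unbiased and the second is positive. The next lemma shows that they rarely differ. No dimension enters, because each $\zeta_i$ sees only a one-dimensional projection of the noise.

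\begin{lemma}\label{lem:window}
There is a universal $C_0$ such that, for the reference process started at time $s$ from any point $y$,
\begin{enumerate}
\item $\E[w^\circ\varphi(Y_{s+\ell})]=\mathcal P^u_{s,s+\ell}\varphi(y)$ for every bounded Borel $\varphi$;
\item $\E|w-w^\circ|\le8\lambda\ell e^{-p}$;
\item $\E[w^q]\le\exp(C_0\lambda\ell q^2)$ for every real $q$ with $|q|\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the marks, on the path up to $r_i$, and on the calls made at times up to and including $r_i$. Since $r_{i-1}-r_i=\ell U_i^2$, \eqref{eq:R1} shows that $\zeta_i$ is then sub-Gaussian with variance proxy $\lambda\ell$. In particular, under this conditioning,
\begin{equation}\label{eq:subg}
\E\zeta_i^2\le\lambda\ell\le1,\qquad \P(|\zeta_i|>x)\le2e^{-x^2/(2\lambda\ell)}.
\end{equation}
Taking conditional expectations from the latest mark to the earliest shows that $w^\circ$ is integrable.

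(1) Let $\mathcal D_{r,t}\varphi(x)=\E[\varphi(Y_t)G_{r,t}\mid Y_r=x]$. The Girsanov density started at time $s$ satisfies $Z_t=1+\int_s^tZ_ru_r(Y_r)\cdot dW_r$. Multiply this by \eqref{eq:R2} and apply the It\^o isometry:
\[
\mathcal P^u_{s,t}\varphi=\mathcal P^0_{s,t}\varphi+\int_s^t\mathcal P^u_{s,r}\big(u_r\cdot\mathcal D_{r,t}\varphi\big)\,dr.
\]
By \eqref{eq:R1}, $|u_r\cdot\mathcal D_{r,t}\varphi|\le L\Gamma\|\varphi\|_\infty/\sqrt{t-r}$. We can therefore iterate the identity. After $k$ iterations the remainder is at most $(2L\Gamma\sqrt\ell)^k\|\varphi\|_\infty$, which tends to zero. The Markov property now gives
\[
\mathcal P^u_{s,r_0}\varphi(y)=\E\varphi(Y_{r_0})+\sum_{k\ge1}\int_{s<r_k<\dots<r_1<r_0}\E\Big[\varphi(Y_{r_0})\prod_{i=1}^ku_{r_i}(Y_{r_i})\cdot G_{r_i,r_{i-1}}\Big]\,dr_1\cdots dr_k.
\]
The density of a gap at the value $\ell U_i^2$ is $1/(2\ell U_i)$, and $\P(N=k)=2^{-k}$. The factors $4\ell U_i$ cancel both. Given the path and the marks, the calls are independent with means $u_{r_i}(Y_{r_i})$. This proves (1).

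(2) By \eqref{eq:subg} and $\lambda\ell\le1/(8p)$, the conditional mean of $|\zeta_i-[\zeta_i]|$ is at most
\[
\int_{1/2}^\infty2e^{-x^2/(2\lambda\ell)}\,dx\le4\lambda\ell e^{-p}.
\]
Moreover $|w-w^\circ|\le\sum_i|\zeta_i-[\zeta_i]|\prod_{k\ne i}|\zeta_k|$. Take successive conditional expectations and use $\E N=2$.

(3) Write $w=1+\xi$, so that $|\xi|\le\min(\frac12,|\zeta_1|)$. Parts (1) and (2) give $|\E\xi|\le8\lambda\ell$. Since $|\log w-\xi|\le\xi^2$, we get $|\E\log w|\le9\lambda\ell$. Also $|\log w|\le2|\zeta_1|$, so
\[
\P(|\log w|>x)\le2e^{-x^2/(8\lambda\ell)}.
\]
This tail bound implies $\E e^{q(\log w-\E\log w)}\le e^{Cq^2\lambda\ell}$ for all $q$, with $C$ universal \cite[Sections 2.5--2.6]{Ver}. The claim follows.
\end{proof}

\subsection{Rejection block by block}
Fix $t\in(0,T]$ and a finite, possibly empty, set $\cT\subset[0,t]$. Cut $[0,t]$ into \emph{windows} at the multiples of $\tau$ and at the points of $\cT$. The $i$-th \emph{block} consists of the windows contained in $[(i-1)M\tau,iM\tau]$. There are at most $J$ blocks. Give each window its weight $w$, with independent marks and calls, and let $\Xi_i$ be the product of the weights in block $i$. Finally put
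\[
A=(C_0+3)\sqrt M,\qquad \bar\Xi_i=\min\big(e^A,\max(e^{-A},\Xi_i)\big),\qquad \rho^t(\omega)=\prod_i\E[\bar\Xi_i\mid\omega].
\]

\begin{proposition}[Frozen equation]\label{pr:frozen}
The images of $\rho^tR$ and $Q^u$ under $(Y_s)_{s\in\cT\cup\{t\}}$ differ by at most $\delta=e^{-p/2}$ in total variation.
\end{proposition}

\begin{proof}
In this proof, the expectation of a window or block weight is conditional on everything before that window or block. Take $q=1+p/\sqrt M\le2p/\sqrt M$. Lemma \ref{lem:window}(3) gives
\[
\E\,\Xi_i^{\pm q}\le e^{C_0\lambda M\tau q^2}\le e^{C_0p/2}.
\]
Since $(q-1)A=(C_0+3)p$,
\[
\E|\bar\Xi_i-\Xi_i|\le\E[\Xi_i\mathbf 1_{\Xi_i>e^A}]+\P(\Xi_i<e^{-A})\le e^{-(q-1)A}\big(\E\,\Xi_i^q+\E\,\Xi_i^{-q}\big)\le2e^{-p}.
\]
For a window $I$, let $\eta_I=8\lambda|I|e^{-p}$. Lemma \ref{lem:window} and the last bound give
\[
\E w_I\le1+\eta_I,\qquad \E|w_I^\circ|\le1+2\eta_I,\qquad \E\,\bar\Xi_i\le2e^{-p}+\prod_{I\text{ in block }i}(1+\eta_I).
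\]
Let $\eta=\sum_I\eta_I+2Je^{-p}$, which is at most $Cp^2e^{-p}$. In the product $\prod_i\bar\Xi_i$, replace each $\bar\Xi_i$ by $\Xi_i$ and then each $w_I$ by $w_I^\circ$, one factor at a time. Successive conditioning yields
\[
\E\Big|\prod_i\bar\Xi_i-\prod_Iw_I^\circ\Big|\le\eta e^{2\eta}\le e^{-p/2}
\]
if $C_1$ is large. By Lemma \ref{lem:window}(1) and the Markov property, the weight $\prod_Iw_I^\circ$ gives the positions at the window endpoints exactly their law under $Q^u$. The blocks are independent given $\omega$, so $\E[\prod_i\bar\Xi_i\mid\omega]=\rho^t$. The result follows.
\end{proof}

We now sample from $\rho^t$ times a given law $\bar R$, which is either $R$ or $R^{j,t}(z,\cdot)$. Define procedures $\sS_0,\sS_1,\dots$ as follows.
\begin{itemize}
\item $\sS_0$ returns a new particle $\omega$ with law $\bar R$.
\item $\sS_i$ obtains $\omega$ from a fresh run of $\sS_{i-1}$ and computes $\bar\Xi_i$ on it. With probability $e^{-A}\bar\Xi_i$ it returns $\omega$. Otherwise it starts again.
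\end{itemize}
Let $\sS(F,t,\bar R)$ be the procedure attached to the last block of $[0,t]$.

\begin{lemma}\label{lem:sampler}
For every $\bar R$, each trial succeeds with probability at least $e^{-2A}$. The output of $\sS(F,t,\bar R)$ has law proportional to $\rho^t\bar R$.
\end{lemma}

\begin{proof}
The acceptance probability lies in $[e^{-2A},1]$. Rejection at stage $i$ multiplies the law of $\omega$ by $\E[\bar\Xi_i\mid\omega]$ and renormalizes it. Induct on $i$.
\end{proof}

The function $\rho^t$ does not depend on $j$ or $z$. By Bayes' formula, the choice $\bar R=R^{j,t}(z,\cdot)$ therefore samples the conditional law of $\rho^tR$ given $P_j(Y_t)=z$. The denominator of the conditional expectation is never estimated.

\section{Frozen Equation to McKean--Vlasov Equation}\label{sec:picard}
For a finite measure $\beta$ equivalent to $R_t$, define
\[
\Psi_t(\beta)(x)=\sum_{j=1}^m\int b_j(t,x,y)\,\beta\big(dy\mid P_j(y)=P_j(x)\big).
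\]
For finite measures let $h^2(\alpha,\beta)=\int(\sqrt{d\alpha}-\sqrt{d\beta})^2$. The Hellinger distance $h$ is a metric, it does not increase under measurable maps, and $h^2\le\|\alpha-\beta\|_\TV$. For probability measures, $\|\alpha-\beta\|_\TV\le2h$, and $h^2$ is at most the relative entropy $\ent$. Girsanov's theorem gives
\begin{equation}\label{eq:gir}
h^2(Q^u[t],Q^v[t])\le\ent(Q^u[t]\,\|\,Q^v[t])=\frac12\int_0^t\!\int|u_s-v_s|^2\,dQ^u_s\,ds.
\end{equation}

\begin{lemma}\label{lem:cond}
Let $\alpha$ be a probability measure and $\beta$ a finite measure, both equivalent to $R_t$. Then
\[
\int|\Psi_t(\alpha)-\Psi_t(\beta)|^2\,d\alpha\le16L^2h^2(\alpha,\beta).
\]
\end{lemma}

\begin{proof}
Write $\alpha=\phi^2R_t$ and $\beta=\psi^2R_t$ with $\phi,\psi>0$. Fix $j$, and let $\|\cdot\|_z$ be the $L^2$ norm under $R_t(\cdot\mid P_j=z)$. The total variation distance $\theta(z)$ between the two conditional laws given $P_j=z$ satisfies
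\[
\theta(z)\le2\Big\|\frac\phi{\|\phi\|_z}-\frac\psi{\|\psi\|_z}\Big\|_z\le\frac{4\|\phi-\psi\|_z}{\|\phi\|_z}.
\]
The law of $P_j$ under $\alpha$ has density $\|\phi\|_z^2$ with respect to its law under $R_t$. Hence $\int\theta(P_j)^2\,d\alpha\le16h^2(\alpha,\beta)$. The $j$-th term of $\Psi_t(\alpha)-\Psi_t(\beta)$ thus has $L^2(\alpha)$ norm at most $4L_jh(\alpha,\beta)$. Sum over $j$.
\end{proof}

The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:wp}
Equation \eqref{eq:main} has a weak solution, unique in law. Its law is that of $Y$ under $\mu=Q^f$, where $f$ is a drift with $f_t=\Psi_t(\mu_t)$ almost everywhere.
\end{lemma}

We can now define the particle system. Let $F^0=0$. Given $F^l$, the procedure $F^{l+1}(t,x)$ does the following:
\begin{enumerate}
\item it chooses $j$ with probability $L_j/L$;
\item it obtains $\omega$ from $\sS\big(F^l,t,R^{j,t}(P_j(x),\cdot)\big)$, with no extra cutting times;
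\item it returns $(L/L_j)\,b_j(t,x,Y_t(\omega))$.
\end{enumerate}
Each $F^l$ is bounded by $L$, so it is an estimator of its own mean $u^l$. Put
\[
D=\lceil p/\log(p/\Theta)\rceil.
\]
The \emph{root} runs $\sS(F^D,T,R)$, with windows also cut at $\cT$, and outputs $(Y_s)_{s\in\cT}$. Let $\tilde\pi_\cT$ be the law of this output.

\begin{proposition}[Error bound]\label{pr:error}
We have $\|\tilde\pi_\cT-\mu_\cT\|_\TV\le4e^{-p/8}$.
\end{proposition}

\begin{proof}
Let $\beta^l_t$ be the image under $Y_t$ of the measure $\rho^tR$ built from $F^l$. Lemma \ref{lem:sampler} gives $u^{l+1}_t=\Psi_t(\beta^l_t)$ almost everywhere. Proposition \ref{pr:frozen} gives $h^2(Q^{u^l}_t,\beta^l_t)\le\delta$. Set
\[
E_l(t)=\int_0^t\!\int|u^l_s-f_s|^2\,d\mu_s\,ds.
\]
By Lemma \ref{lem:cond}, the triangle inequality and \eqref{eq:gir},
\[
\int|u^{l+1}_t-f_t|^2\,d\mu_t\le32L^2\big(h^2(\mu_t,Q^{u^l}_t)+\delta\big)\le16L^2\big(E_l(t)+2\delta\big).
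\]
Since $E_0(t)\le L^2t$, induction gives
\[
E_l(t)\le\frac{(16L^2t)^{l+1}}{(l+1)!}+2\delta\sum_{i=1}^l\frac{(16L^2t)^i}{i!}.
\]
Let $y=p/\Theta\ge C_1$. For large $C_1$ we have $16e\Theta/(D+1)\le16e(\log y)/y\le y^{-1/2}$. Therefore
\[
E_D(T)\le y^{-D/2}+2\delta e^{16\Theta}\le3e^{-p/4}.
\]
Pinsker's inequality and \eqref{eq:gir} give $\|\mu-Q^{u^D}\|_\TV\le\sqrt{E_D(T)}\le2e^{-p/8}$. Finally, apply Proposition \ref{pr:frozen} and Lemma \ref{lem:sampler} to the root. After normalization, $\tilde\pi_\cT$ is within $2\delta$ of the corresponding marginal of $Q^{u^D}$.
\end{proof}

Errors at exceptional pinning points are averaged in this argument, so no union bound over the tree is needed. The cost, in contrast, is bounded uniformly over pinning points. We estimate a high moment of it, so that the system can be stopped at a deterministic budget.

\begin{proposition}[Cost bound]\label{pr:cost}
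Let $\gamma=e^A$. The number of steps taken by the root has $L^\gamma$ norm at most
\[
(1+|\cT|)\,e^{7A(D+1)+5AJ}.
\]
\end{proposition}

\begin{proof}
By the \emph{cost} of a procedure we mean the supremum, over its inputs, of the $L^\gamma$ norm of its number of steps. We claim that the cost of $F^l$ at times $t\le iM\tau$ is at most
\[
c_l(i)=e^{7Al+5Ai}.
\]
This is clear for $l=0$. Assume it for some $l$, and consider the samplers built from $F^l$.

A window in block $i$ uses at most $N$ readings and $N$ calls. Condition on the inputs of each call and use Minkowski's inequality. The cost of the window is at most
\[
\sum_{k\ge1}\P(N\ge k)^{1/\gamma}\big(1+c_l(i)\big)\le\frac{2c_l(i)}{1-2^{-1/\gamma}}\le4\gamma c_l(i).
\]
Since $A\ge3\sqrt M$, we have $4M\le e^A$. Computing $\bar\Xi_i$ thus costs at most $e^{2A}c_l(i)$.

The event that $\sS_i$ makes a $k$-th trial is independent of that trial, and has probability at most $(1-e^{-2A})^{k-1}$. Moreover
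\[
\sum_{k\ge1}(1-e^{-2A})^{(k-1)/\gamma}\le2\gamma e^{2A}\le e^{4A}.
\]
By Minkowski's inequality again, the cost $s(i)$ of $\sS_i$ satisfies
\[
s(0)=1,\qquad s(i)\le e^{4A}s(i-1)+e^{6A}c_l(i).
\]
It follows that
\[
s(i)\le e^{4Ai}+e^{6A+7Al}\sum_{k=1}^ie^{4A(i-k)+5Ak}\le3e^{6A+7Al+5Ai}.
\]
A call to $F^{l+1}$ at a time $t\le iM\tau$ uses at most $i$ stages and two more steps. As $e^A\ge5$, its cost is at most $c_{l+1}(i)$. This proves the claim.

For the root, a block has at most $M(1+|\cT|)$ windows, and $|\cT|$ positions are read at the end. The same computation with $l=D$ and $i=J$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Well-posedness is Lemma \ref{lem:wp}. Take $p=C_1\Lambda$, with $C_1$ so large that $4e^{-p/8}\le\varepsilon/2$. Stop the root, and output zero, if it has not finished within
\[
n=(4/\varepsilon)^{1/\gamma}(1+|\cT|)\,e^{7A(D+1)+5AJ}
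\]
steps. By Proposition \ref{pr:cost} and Markov's inequality, this has probability at most $\varepsilon/4$. It changes the output law by at most $\varepsilon/2$. Proposition \ref{pr:error} then gives $\|\pi_\cT-\mu_\cT\|_\TV\le\varepsilon$.

By \eqref{eq:par}, $J\le130D$. Also $\log(4/\varepsilon)\le p$ and $\gamma\ge\sqrt M$. Since $\Theta\ge1$,
\[
\log\frac n{1+|\cT|}\le\frac p{\sqrt M}+CD\sqrt M\le C'p\sqrt{\frac\Theta{\log(p/\Theta)}}.
\]
This gives \eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:long}]
Choose $1\le T\le C\log(1/\varepsilon)$ with $2C_*e^{-c_*T}\le\varepsilon/2$. Then $\|\mu_t-\mu_{t\wedge T}\|_\TV\le\varepsilon/2$. Sample $\mu_{t\wedge T}$ to accuracy $\varepsilon/2$. Both $\Theta$ and $\Lambda$ are $O(\log(1/\varepsilon))$, so \eqref{eq:cost} gives the claim.
\end{proof}

\begin{remark}\label{rem:MLFE}
Replace the condition in \eqref{eq:main} by $P_j(X_t)=P_j'(x)$, for other Borel maps $P_j'$. Suppose that this equation has a solution for which $P_j'(X_t)$ and $P_j(X_t)$ have the same law for all $j,t$. Pin the children at $P_j'(x)$. The proof of Lemma \ref{lem:cond} is unchanged for $\alpha=\mu_t$, which is the only case used in Proposition \ref{pr:error}. The error and cost bounds therefore hold for that solution. With $P_j(x)=(x^0,x^j)$ and $P_j'(x)=(x^j,x^0)$, this covers the symmetric solutions of the Markov local-field equation \cite{HR}, for bounded interaction forces and a $C^2$ confinement with bounded Hessian.
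\end{remark}

\section{Lower Bounds and Proof of Theorem \ref{th:lower}}\label{sec:lower}
Both examples have two phases. On $[0,1]$ only $b_1$ acts. It is an ordinary drift, and it contains a hidden parameter. On $(1,2]$ only $b_2$ acts. It is known to the algorithm, and it records in the block $X^3$ a conditional expectation given $P_2(X_t)=X^1_t$. The block $X^3$ does not influence the others, so the solutions are explicit. All blocks except $X^2$ start from zero. We call an algorithm \emph{$\varepsilon$-accurate} if it satisfies the hypothesis of Theorem \ref{th:lower}.

\subsection{Dependence on the accuracy}
In the first example, paths that visit a small hidden set dominate the conditional law on a rare event. They then change the drift of paths that never visit the set.

\begin{proposition}\label{pr:needle}
There are universal $c,C>0$ such that the following holds. Let $L\ge4$, $k\ge1$ and $\log(1/\varepsilon)\ge C(L^2+k^2/L^2)$. In dimension $k+3$, for a suitable Gaussian $\mu_0$, an $\varepsilon$-accurate algorithm needs $n\ge c2^k$.
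\end{proposition}

\begin{proof}
Let $X=(X^1,X^2,X^3,X^4)\in\R\times\R^k\times\R\times\R$, with $X^2_0$ standard Gaussian. Put $\kappa=L/4$ and $v=\max(2\kappa,12k/\kappa)$. Let $\mathcal O_\theta$, for $\theta\in\{\pm1\}^k$, be the open orthants of $\R^k$.

In instance $\theta$, both $X^1$ and $X^4$ have drift $\kappa\mathbf 1\{X^2_t\in\mathcal O_\theta\}$ on $[0,1]$. On $(1,2]$, $X^3$ has drift $B_t(X^1_t)$, where
\[
B_t(y)=\E[\operatorname{sign}X^4_t\mid X^1_t=y].
\]
In the null instance $b_1=0$, and hence $B=0$. Denote the laws of the solutions by $\mu^\theta$ and $\mu^{\emptyset}$.

\emph{The conditional law.} Let $O$ be the time that $X^2$ spends in $\mathcal O_\theta$ during $[0,1]$. By the arcsine law, a Brownian motion with a standard Gaussian starting point stays positive for one unit of time with probability $1/4$. Thus $\P(O=1)\ge4^{-k}$ and $\P(O=0)\ge1/4$. For $t\ge1$,
\[
X^1_t=\kappa O+W^1_t,\qquad X^4_t=\kappa O+W^4_t,
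\]
with $O,W^1,W^4$ independent. Hence $B_t(y)=\E[g_t(O)\mid X^1_t=y]$, where $g_t(o)=\P(|W^4_t|<\kappa o)$. In particular $B\ge0$.

Given $X^1_t=y$, the law of $O$ is tilted by $\exp((\kappa oy-\kappa^2o^2/2)/t)$. If $y\ge v$ and $t\le2$, the exponent has derivative at least $\kappa v/4$ in $o\in[0,1]$. The conditional odds of $\{O=1\}$ against $\{O<1/2\}$ are then at least $4^{-k}e^{\kappa v/8}\ge1$. Consequently
\begin{equation}\label{eq:B}
B_t(y)\ge c_0:=\tfrac12\P(|W^4_2|<\tfrac12)\qquad\text{for }y\ge v,\ t\in[1,2].
\end{equation}

\emph{An event that loses probability.} Let
\[
E=\{X^1_2\in[4v,4v+1],\ X^4_2\in[-4v-2,-4v-1]\},\qquad E'=E\cap\{X^3_2\le0\}.
\]
Put $q=\mu^\emptyset(E')=\mu^\emptyset(E)/2$, so that $q\ge e^{-Cv^2}$. The likelihood ratio of $(X^1_2,X^4_2)$ under $\mu^\theta$ against $\mu^\emptyset$ is
\[
\E\exp\big(\tfrac12\kappa O(x^1+x^4)-\tfrac12\kappa^2O^2\big).
\]
This is at most $1$ on $E$, so $\mu^\theta(E)\le2q$.

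Let $E''$ be the part of $E$ on which $X^1_t\ge v$ for all $t\in[1,2]$. A Brownian bridge on $[0,2]$ from $0$ to a point above $4v$ has mean at least $2v$ on $[1,2]$. It falls $v$ below its mean with probability at most $e^{-v^2}\le1/2$. Restricting to $\{O=0\}$ therefore gives $\mu^\theta(E'')\ge\frac14\cdot\frac12\cdot2q=q/4$.

Now condition on $X^1,X^2,X^4$. Since $B\ge0$, the event $X^3_2\le0$ has probability at most $1/2$. On $E''$, by \eqref{eq:B}, it has probability at most $1/2-\P(0<W^3_2<c_0)$. Hence, for a universal $c_1\in(0,1)$,
\begin{equation}\label{eq:loss}
\mu^\theta(E')\le(1-c_1)q\qquad\text{for every }\theta.
\end{equation}

\emph{The queries.} Our assumption ensures $\varepsilon\le c_1q/4$ if $C$ is large. We may suppose $n<2^k$. Run the algorithm on the null instance, and choose $\theta$ uniformly and independently. Whatever the run, its queries meet at most $n$ orthants. With conditional probability at least $1-n2^{-k}$, the run on instance $\theta$ with the same randomness is thus identical. By accuracy and \eqref{eq:loss},
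\[
(1-n2^{-k})(q-\varepsilon)\le(1-c_1)q+\varepsilon.
\]
This gives $n2^{-k}\ge c_1/2$.
\end{proof}

\subsection{Dependence on the size of the interaction}
In the second example, a single sample reveals a collision between two hidden permutations. The coefficients are $1$-Lipschitz in space. So Lipschitz continuity cannot replace the bound $L$ in Theorem \ref{th:main}.

\begin{proposition}\label{pr:claw}
Let $L$ exceed a universal constant. In some dimension $d\le CL^2$, for a suitable Gaussian $\mu_0$, a $\frac1{10}$-accurate algorithm needs $n\ge e^{cL^2}$.
\end{proposition}

\begin{proof}
Let $N=\lfloor e^{L^2/2048}\rfloor$ and $k=\lceil17\log N\rceil$. Choose unit vectors $e_1,\dots,e_N\in\R^k$ at mutual distance at least $1$. Normalized random sign vectors have this property with positive probability, by Hoeffding's inequality.

Let $X=(X^1,X^2,X^3)\in\R^k\times\R\times\R^k$, with $X^2_0\sim\mathcal N(0,s^2)$. Divide $\R$ into $2N$ intervals of equal initial mass, labelled by $(i,\alpha)\in\{1,\dots,N\}\times\{0,1\}$. Write $(i(y),\alpha(y))$ for the label of $y$. Let $\chi(y)$ be the minimum of $1$ and $L^{-1}$ times the distance from $y$ to the endpoints of the intervals.

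The hidden parameter is a pair $\varpi_0,\varpi_1$ of permutations of $\{1,\dots,N\}$. On $[0,1]$, $X^1$ has drift
\[
\tfrac L2\chi(y)\,e_{\varpi_{\alpha(y)}(i(y))},\qquad y=X^2_t.
\]
On $(1,2]$, $X^3$ has drift $\frac L2\E[g(X^2_t)\mid X^1_t]$, where $g(y)=\chi(y)\alpha(y)e_{i(y)}$. One evaluation reveals at most one value of one permutation.

Let $(I,\alpha)$ be the label of $X^2_0$. Put $H=\varpi_\alpha(I)$ and $\psi(H)=\frac12e_{\varpi_1^{-1}(H)}$. Let $\mathcal G$ be the event that $\chi(X^2_t)=1$ throughout $[0,2]$. Choose $s$ so large that $\eta=\P(\mathcal G^c)\le1/L$. On $\mathcal G$ the label never changes, and for $t\in[1,2]$ we have
\[
X^1_t=\tilde X_t:=\tfrac L2e_H+W^1_t.
\]
Given $H$ and $W^1$, the two possible labels are equally likely. Hence $\E[\alpha e_I\mid H,W^1]=\psi(H)$. For any Borel $\phi$ with $|\phi|\le1$, it follows that
\[
\E\big[\phi(X^1_t)\cdot(g(X^2_t)-\psi(H))\big]\le\E\big[\phi(\tilde X_t)\cdot(\alpha e_I-\psi(H))\big]+3\eta=3\eta.
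\]
Thus $\E[g(X^2_t)-\psi(H)\mid X^1_t]$ has $L^1$ norm at most $3\eta$.

By a Gaussian union bound, the nearest of the points $\frac L2e_i$ to $X^1_t$ has index $H$, except with probability at most $\eta+Ne^{-L^2/64}$. So $\psi(H)$ agrees with a function of $X^1_t$ outside an event of that probability. Therefore
\[
\E\big|\E[g(X^2_t)\mid X^1_t]-\psi(H)\big|\le5\eta+2Ne^{-L^2/64}.
\]
The right side tends to zero as $L\to\infty$. With probability tending to one, the integrated drift of $X^3$ is thus within $L/16$ of $\frac L4e_{I'}$, where $I'=\varpi_1^{-1}(H)$. The noise $W^3_2$ has component less than $L/16$ in each direction $e_i-e_{I'}$, except with probability at most $Ne^{-L^2/1024}$. On these events, the nearest of the points $\frac L4e_i$ to $X^3_2$ has index $I'$.

Given a point $x$, let $i=i(x^2)$, and let $i'$ be the index decoded in this way from $x^3$. Since $\P(\alpha=0)=1/2$, for large $L$ a sample of $X_2$ satisfies $\varpi_0(i)=\varpi_1(i')$ with probability at least $0.4$. The output of the algorithm therefore does so with probability at least $0.3$.

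Now take the permutations independent and uniform, and add two queries for $\varpi_0(i)$ and $\varpi_1(i')$. Put $r=n+2$. We may suppose $r<N$. Each newly revealed value is uniform on at least $N-r$ possibilities, and at most $r$ of these have been returned by the other permutation. Hence $0.3\le r^2/(N-r)$, which gives $n\ge e^{cL^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $C_2$ be a large and $c_2$ a small universal constant. If $\log(1/\varepsilon)\ge C_2L^2$, apply Proposition \ref{pr:needle} with $k=\lfloor c_2L\sqrt{\log(1/\varepsilon)}\rfloor$. For large $L$, this $k$ is comparable to $\Delta$ and $c2^k\ge2^{k/2}$. Otherwise $\Delta$ is comparable to $L^2$, and Proposition \ref{pr:claw} applies.
\end{proof}

\appendix
\section{Well-Posedness}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:wp}]
The function $f$ of any weak solution is bounded by $L$. By Girsanov's theorem and pathwise uniqueness for \eqref{eq:ref}, the solution has the law of $Y$ under $Q^f$. Solutions therefore correspond to drifts with $f_t=\Psi_t(Q^f_t)$ almost everywhere. For two such drifts $f$ and $g$, \eqref{eq:gir} and Lemma \ref{lem:cond} give
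\[
h^2(Q^f[t],Q^g[t])\le8L^2\int_0^th^2(Q^f[s],Q^g[s])\,ds.
\]
Gronwall's inequality proves uniqueness.

For existence, let $v^0=0$, $Q^l=Q^{v^l}$ and $v^{l+1}_t=\Psi_t(Q^l_t)$. The kernels $R^{j,t}$ and Bayes' formula provide jointly Borel versions. Apply \eqref{eq:gir} with the expectation under $Q^l$, and Lemma \ref{lem:cond} with $\alpha=Q^l_s$:
\[
h^2(Q^l[t],Q^{l+1}[t])\le8L^2\int_0^th^2(Q^l[s],Q^{l-1}[s])\,ds.
\]
Hence $h^2(Q^l,Q^{l+1})\le2(8L^2T)^l/l!$. So $Q^l$ converges, in Hellinger distance and in total variation, to a probability measure $Q=ZR$. Since $\E_R[1/Z^{v^l}_T]\le e^{L^2T}$, Fatou's lemma shows that $Z>0$ almost surely.

We may thus define $f_t=\Psi_t(Q_t)$. By Lemma \ref{lem:cond}, $\int|v^{l+1}_t-f_t|^2\,dQ_t\le16L^2h^2(Q,Q^l)$. The integrand is at most $4L^2$, so \eqref{eq:gir} gives
\[
h^2(Q^{l+1},Q^f)\le8L^2T\,h^2(Q,Q^l)+2L^2T\,\|Q^{l+1}-Q\|_\TV\longrightarrow0.
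\]
Thus $Q=Q^f$, and $f$ yields a solution.
\end{proof}

\end{document}
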